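\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cL}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Pair arithmetical equivalence in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two number fields $K$ and $M$ linked if they have finite order Hecke characters $\chi$ and $\eta$ with
$$L(s,\chi,K)=L(s,\eta,M).$$
Gassmann treated trivial characters, and Li and Rudnick treated quadratic fields. We give a necessary and sufficient condition for two arbitrary fields to be linked. It involves only the Galois closure of $KM$, and up to base change there are only finitely many solutions $(\chi,\eta)$. We determine all linked fields of prime degree. Among almost simple doubly transitive Galois groups, only $A_6$ and $M_{12}$ link fields with different zeta functions. Finally, for every $n\ge2$ we prove an asymptotic formula for the number of L-functions shared by two linearly disjoint Galois fields of degree $n$. In particular, the number of dihedral forms of level at most $X$ induced from two different quadratic fields is asymptotic to $cX(\log X)^6$.
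\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arithmetic equivalence of fields and of pairs}
Let $K$ and $M$ be number fields, and let $N$ be the Galois closure of $KM$ over $\Q$. Gassmann \cite{Gassmann} showed that $\zeta_K=\zeta_M$ exactly when $\Gal(N/\Q)$ has the same permutation character on the two sets
$$X_K=\Hom(K,\bar\Q),\qquad X_M=\Hom(M,\bar\Q).$$
This turns the comparison of zeta functions into finite group theory, and it underlies the work of Perlis \cite{Perlis} on fields of small degree.

Following Li and Rudnick \cite{LR}, the pairs $(\chi,K)$ and $(\eta,M)$ are {\em arithmetically equivalent} if
\begin{equation}\label{eq:L}
L(s,\chi,K)=L(s,\eta,M).
\end{equation}
Here $\chi$ and $\eta$ are Hecke characters, always of finite order, which we also view as characters of the absolute Galois groups $G_K$ and $G_M$. We call $K$ and $M$ {\em linked} if \eqref{eq:L} has a solution. Linked fields have the same degree.

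The first example with quadratic fields is due to Hecke. Li and Rudnick characterized the characters of a quadratic field which occur in \eqref{eq:L}, and classified those of order two for certain fields of odd class number; see also \cite{Ishii,Rohrlich,KW}. Katayama and Kida \cite{KK} gave a condition for cyclic fields of prime degree, in terms of the Galois groups of certain class fields. Related work includes \cite{Katayama,KMW,Prime}. In the opposite direction, every number field has some Hecke L-function which it shares with no other field \cite{CdSLMS}.

\subsection{A criterion in every degree}
The class fields of $\chi$ and $\eta$ are not known in advance, so whether two given fields are linked is not evidently a finite question. Our first result shows that it is.

\begin{thm}\label{thm:criterion}
For number fields $K$ and $M$ of the same degree, the following are equivalent.

(a) $K$ and $M$ are linked.

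(b) There is an invertible complex matrix $T=(T_{y,x})_{y\in X_M,\,x\in X_K}$ such that, for each $g\in\Gal(N/\Q)$, the matrix $(T_{gy,gx})$ is obtained from $T$ by multiplying rows and columns by nonzero scalars.

(c) After $M$ is replaced by a conjugate, there are a field $F\subseteq K\cap M$ and a central extension $E$ of $\Gal(N/F)$ by $\C^\times$ with the following property. The preimages of $\Gal(N/K)$ and $\Gal(N/M)$ have one-dimensional characters, equal to the identity on $\C^\times$, which induce isomorphic representations of $E$.

Moreover, the set of solutions of \eqref{eq:L} is a finite union of families
$$(\chi_0\cdot\nu\circ N_{K/F},\ \eta_0\cdot\nu\circ N_{M/F}),$$
where $F$ is a field embedded in both $K$ and $M$, and $\nu$ runs over the Hecke characters of $F$.
\end{thm}

Thus there is no arithmetic obstruction. Condition (c) can be tested by character computations in Schur covers of subgroups of $\Gal(N/\Q)$.

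To state the consequences, let $V$ be a finite $G_F$-module and $V^*=\Hom(V,\C^\times)$ its contragredient. A {\em $V$-torsor} is a $G_F$-set with a compatible simply transitive action of $V$. We call $K$ and $M$ {\em dual over $F$} if, for some $V$, the set $\Hom_F(K,\bar\Q)$ is a $V$-torsor and $\Hom_F(M,\bar\Q)$ is a $V^*$-torsor.

A field $K\ne\Q$ is {\em primitive} if its only proper subfield is $\Q$, and {\em affine} if $X_K$ is a torsor under a finite $G_\Q$-module. By the Galois group of $K$ we mean that of its Galois closure, acting on $X_K$. A field of prime degree $p$ is affine exactly when this group is solvable. In that case $G_\Q$ acts on the translations by a character $\omega_K:G_\Q\to\F_p^\times$.

\begin{thm}\label{thm:class}
Let $K$ and $M$ have degree $n\ge2$.

(i) If $K$ is primitive and the Galois closures of $K$ and $M$ differ, then $K$ and $M$ are linked if and only if they are dual over $\Q$. A primitive field is linked to infinitely many fields if and only if it is affine.

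(ii) If $n$ is prime, then $K$ and $M$ are linked if and only if either $\zeta_K=\zeta_M$, or both are affine and $\omega_K\omega_M=1$.

(iii) Suppose the Galois group of $K$ is doubly transitive, $K$ is not affine, and $\zeta_K\neq\zeta_M$. Then $K$ and $M$ are linked if and only if this group is $A_6$ with $n=6$ or $M_{12}$ with $n=12$, and $M$ corresponds to its other class of subgroups of index $n$.

(iv) If $K$ and $M$ are Galois over $\Q$ and $K\cap M=\Q$, then they are linked if and only if their Galois groups are abelian and isomorphic.
\end{thm}

For example, two cubic fields are linked exactly when their discriminants agree up to squares. A field of degree $n\ge5$ with Galois group $S_n$ is determined by {\em each} of its Hecke L-functions.

\subsection{Counting coincidences, and dihedral forms}
The conductor of $L(s,\chi,K)$ is $|d_K|N(\mathfrak f_\chi)$. Let $\mathcal N_n(X)$ be the number of Dirichlet series of conductor at most $X$ which occur in \eqref{eq:L} for some Galois fields $K,M$ of degree $n$ with $K\cap M=\Q$. Let $2^v$ be the exact power of $2$ dividing $n$, and put
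$$b(n)=4^v-1+\prod_{\ell^k\|n}\Big(1+\frac{\ell^{2k}-1}{\ell-1}\Big).$$

\begin{thm}\label{thm:count}
For every $n\ge2$ there is a constant $c_n>0$ such that
$$\mathcal N_n(X)\sim c_nX^{2/n}(\log X)^{b(n)-1},\qquad X\to\infty.$$
\end{thm}

For $n=2$ this counts all the forms studied in \cite{LR}, and gives $c_2X(\log X)^6$. We also show that asymptotically three quarters of them are holomorphic of weight one, and one quarter are Maass forms. They correspond to the Hecke--Shintani representations of Rohrlich \cite{Rohrlich}, who bounded their number from above. We know of no earlier asymptotic formula for them.

Two questions are left open. We do not list all links between fields with the same Galois closure, a problem which contains the classification of Gassmann triples. Also, for $n\ge3$ Theorem \ref{thm:count} counts only the coincidences of type (iv).

\subsection{The method}
An intertwining matrix between two monomial representations has a bipartite support graph. A connected component of this graph defines a common subfield $F$, and over $F$ the group $G_N$ acts by scalars. What remains is a projective representation of $\Gal(N/F)$, which can always be lifted by a theorem of Tate. This gives Theorem \ref{thm:criterion}, proved in \S2.

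Theorem \ref{thm:class} is proved in \S3. Only part (iii) uses the classification of finite simple groups. The Heisenberg representations which appear are classical, and linear groups with several systems of imprimitivity are studied in \cite{KL}. The matrices behind the two exceptions in (iii) are known Hadamard matrices \cite{Hall,Moorhouse}.

For Theorem \ref{thm:count} we compute in \S4 the conductors of all lifts of a given projective representation. They depend on residue symbols between the ramified primes. In \S5 we separate these by Fourier analysis, in the spirit of work on abelian extensions \cite{Wright,FLN}. As in \cite{HB,FK}, the essential cancellation comes from quadratic symbols. Twisting by Dirichlet characters smooths the count enough that only real values of $s$ are needed. Examples are collected in \S6.

\section{A criterion for pair arithmetical equivalence}

\subsection{Monomial representations}
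Write $\Ind_K^F$ for induction from $G_K$ to $G_F$. For almost all primes $p$, the $p$-th coefficient of $L(s,\chi,K)$ is the trace of Frobenius on $\Ind_K^\Q\chi$. By Chebotarev's theorem, \eqref{eq:L} is therefore equivalent to
\begin{equation}\label{eq:ind}
\Ind_K^\Q\chi\simeq\Ind_M^\Q\eta .
\end{equation}
The representation $\Ind_K^\Q\chi$ acts on $\C^{X_K}$ by monomial matrices, whose underlying permutations give the action on $X_K$. Conversely, a monomial representation which is transitive on the coordinate lines is induced from the character of the stabilizer of a line.

We use {\em Tate's theorem} \cite[\S6]{Serre}: if $F$ is a number field or a $p$-adic field, then $H^2(G_F,\C^\times)=0$, where $\C^\times$ is discrete with trivial action. Hence a continuous homomorphism from $G_F$ to a finite group lifts, with finite image, to any central extension of that group by $\C^\times$.

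\subsection{A proof of Theorem \ref{thm:criterion}}
If (a) holds, an isomorphism \eqref{eq:ind} is given by a matrix $T$ satisfying (b).

Assume (b). Join $x\in X_K$ to $y\in X_M$ when $T_{y,x}\neq0$. The group $G_\Q$ acts on this graph. Since $T$ is invertible, each connected component carries a square invertible block of $T$.

Let $T_0$ be the block of the component containing the inclusion $K\subset\bar\Q$, and let $G_F$ be the stabilizer of this component. After conjugating $M$, we may assume that the component also contains the inclusion of $M$. An element of $G_\Q$ which takes one vertex of the component to a vertex of the same component lies in $G_F$. Hence $F\subseteq K\cap M$, and the columns and rows of $T_0$ are indexed by $G_F/G_K$ and $G_F/G_M$.

Let $E$ be the group of triples $(g,u,u')$, where $g\in\Gal(N/F)$, the matrices $u$ and $u'$ are monomial with the permutations defined by $g$ on $G_F/G_K$ and $G_F/G_M$, and
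$$T_0u=u'T_0 .$$
By (b), $E$ maps onto $\Gal(N/F)$. If $g=1$, then $u$ and $u'$ are diagonal, and their entries agree at the two ends of every edge. By connectedness they are the same scalar. So $E$ is a central extension by $\C^\times$. Its representations $u$ and $u'$ are isomorphic, and are induced as in (c).

Assume (c). By Tate's theorem $G_F\to\Gal(N/F)$ lifts to $E$. Pulling back the two characters gives $\chi$ and $\eta$ with
\begin{equation}\label{eq:overF}
\Ind_K^F\chi\simeq\Ind_M^F\eta .
\end{equation}
Inducing to $G_\Q$ proves (a).

It remains to describe all solutions. Start with any solution, and apply the construction above to its matrix $T$, conjugating $\eta$ along with $M$. There are finitely many choices for $F$ and for the conjugate. The block $T_0$ gives \eqref{eq:overF}, which is preserved by twisting with characters of $G_F$.

The group $G_N$ acts diagonally on both sides of \eqref{eq:overF}, hence by scalars, again by connectedness. So $\chi$ and $\eta$ restrict to the same $G_F$-invariant character $\theta$ of $G_N$. In the exact sequence
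$$\Hom(G_F,\C^\times)\to\Hom(G_N,\C^\times)^{G_F}\to H^2(\Gal(N/F),\C^\times)$$
the last group is finite. After twisting, $\theta$ therefore lies in a fixed finite set. Each $\theta$ has finitely many extensions to $G_K$ and to $G_M$, and the theorem follows. \qed

\subsection{Dual extensions}

\begin{prop}\label{prop:dual}
Fields which are dual over a common subfield are linked.
\end{prop}

\begin{proof}
Choose origins in the two torsors. Then $g\in G_F$ acts by $x\mapsto gx+a_g$ on $V$, and by $\xi\mapsto(g\xi)b_g$ on $V^*$. The Fourier matrix $T_0=(\xi(x))$ is invertible, and
$$\big((g\xi)b_g\big)(gx+a_g)=\xi(x)\cdot(g\xi)(a_g)\cdot b_g(gx+a_g).$$
The last two factors depend only on the row and only on the column, respectively. As $T_0$ has no zero entry, the construction of $E$ in \S2.2 applies and gives (c).
\end{proof}

\section{Classification of linked fields}

\subsection{Two decompositions into lines}
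Let $\rho$ be the representation in \eqref{eq:ind}. Its space has two decompositions into lines, $\bigoplus_{x\in X_K}L_x$ and $\bigoplus_{y\in X_M}L'_y$. Let $A\subseteq\rho(G_\Q)$ be the subgroup preserving every $L_x$, and $B$ the subgroup preserving every $L'_y$. Both are abelian and normal. Their preimages in $G_\Q$ correspond to the Galois closures of $K$ and $M$.

\begin{lem}\label{lem:trans}
If $B$ is transitive on $X_K$, or $A$ is transitive on $X_M$, then $K$ and $M$ are dual over $\Q$, the group $A\cap B$ consists of scalars, and $\rho$ is irreducible.
\end{lem}

\begin{proof}
By symmetry assume that $B$ is transitive on $X_K$. Since $B$ is abelian, each point stabilizer in $B$ equals $Z=A\cap B$. So $X_K$ is a torsor under $V=B/Z$, on which $G_\Q$ acts by conjugation. The diagonal group $Z$ commutes with the transitive group $B$, so it acts by a scalar character.

The restriction of $\rho$ to $B$ is induced from this character. It is thus the sum of the $n$ extensions of the character to $B$, each taken once. The $L'_y$ must be the corresponding eigenlines. This identifies $X_M$ with the set of extensions, which is a $V^*$-torsor. An invariant subspace is a sum of some of the $L'_y$, and these are permuted transitively, so $\rho$ is irreducible.
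\end{proof}

\subsection{Primitive fields}
We prove Theorem \ref{thm:class}(i). Dual fields are linked by Proposition \ref{prop:dual}. Conversely, suppose that $K$ is primitive and $A\ne B$.

If $B\not\subseteq A$, the normal subgroup $B$ acts nontrivially on $X_K$. It is then transitive by primitivity, and Lemma \ref{lem:trans} applies.

Otherwise $B\subsetneq A$, so $A$ does not consist of scalars. The partition of $X_K$ according to the character of $A$ on $L_x$ is invariant. By primitivity these characters are distinct, so every $A$-stable subspace is a sum of lines $L_x$. The orbits of $A$ on $X_M$ have a common size $m>1$. Their spans therefore define an invariant partition of $X_K$ into sets of size $m$. Thus $m=n$, and Lemma \ref{lem:trans} applies again.

It follows that a primitive field which is not affine is linked only to subfields of its Galois closure. Now let $X_K$ be a $V$-torsor, and let $\Delta$ be the image of $G_\Q$ in $\mathrm{Aut}(V)$. By Ikeda's theorem \cite{Ikeda}, a finite split embedding problem with abelian kernel over a number field has a surjective solution. So, for each $k$, the map $G_\Q\to\Delta$ lifts to a surjection onto $(V^*)^k\rtimes\Delta$. This gives $k$ transitive $V^*$-torsors with distinct splitting fields, and hence $k$ nonisomorphic fields dual to $K$. \qed

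\subsection{Prime degree and double transitivity}
Suppose that $K$ and $M$ have the same Galois closure, with group $G$. Let $J\subset G$ be the subgroup fixing $M$. We note that
\begin{equation}\label{eq:2tr}
\text{$G$ doubly transitive and $J$ intransitive on $X_K$}\ \Longrightarrow\ \zeta_K=\zeta_M .
\end{equation}
Indeed, the permutation character of $X_K$ is $1+\psi$ with $\psi$ irreducible. By Frobenius reciprocity $\psi$ occurs in the permutation character of $X_M$, and the degrees then force equality.

\begin{proof}[Proof of Theorem \ref{thm:class}(ii)]
The condition $\omega_K\omega_M=1$ says that $K$ and $M$ are dual over $\Q$. By (i), it suffices to show that fields of prime degree $p$ with the same Galois closure have the same zeta function. If $G$ is solvable, it is a subgroup of the affine group of $\F_p$, and its subgroups of index $p$ are conjugate. Otherwise $G$ is doubly transitive, by Burnside's theorem. The order of $J$ is prime to $p$, so \eqref{eq:2tr} applies.
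\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(iii)]
The two links are constructed in \S6.2. For the converse, (i) shows that the Galois closures agree, and \eqref{eq:2tr} shows that $J$ is transitive on $X_K$. The socle $S$ of $G$ is simple, and $S\cap J$ is a proper subgroup of $S$ whose index divides $n$. We go through the list of doubly transitive groups \cite{Cameron}.

First let $S$ be $\PSL_d(q)$, $\mathrm{PSU}_3(q)$, a Suzuki group or a Ree group, of characteristic $p$, in its natural action. Then $p\nmid n$. So $J$ contains a Sylow $p$-subgroup of $S$, which fixes a point $x$. Hence $J$ contains the unipotent radical of the stabilizer $S_x$. By transitivity it contains the unipotent radicals of all point stabilizers. These generate $S$, a contradiction.

The remaining socles are
$$A_n,\ \mathrm{Sp}_{2m}(2)\ (m\geq 3),\ \PSL_2(8),\ \PSL_2(11),\ A_7,\ HS,\ Co_3$$
and the Mathieu groups. For these, every proper subgroup of index dividing $n$ is a point stabilizer, apart from one further class of index $n$ when $(S,n)$ is
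$$(\PSL_2(11),11),\quad(A_7,15),\quad(HS,176),\quad(A_6,6),\quad(M_{12},12).$$
This is classical for $A_n$. For $\mathrm{Sp}_{2m}(2)$, the proper subgroups of index at most $2^{m-1}(2^m+1)$ are the orthogonal groups $O^\pm_{2m}(2)$; see \cite{Liebeck}. For the other groups see \cite{Atlas}.

Being normal in the transitive group $J$, the subgroup $S\cap J$ has orbits of equal length. This excludes point stabilizers. It also excludes the first three extra classes, whose orbit lengths are $5+6$, $7+8$ and $50+126$.

Only $G=S_6$ remains to be excluded. In Theorem \ref{thm:criterion}(c) we have $F=\Q$, and $E$ splits over the point stabilizer $S_5$. In the unique nonsplit central extension of $S_6$ by $\C^\times$, the lifts of disjoint transpositions anticommute. So $E$ splits over $S_6$, and (c) becomes an equality of ordinary induced characters. At a transposition one of them has value $\pm4$ and the other has value $0$, a contradiction.
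\end{proof}

\subsection{Linearly disjoint Galois fields}
Call $H\subset\GL_n(\C)$ a {\em Heisenberg group} if it is irreducible, contains the scalars, and $\Lambda=H/\C^\times$ is finite abelian. We write $\Lambda$ additively. By Schur's lemma, commutators define a nondegenerate alternating pairing $\langle\ ,\ \rangle$ on $\Lambda$.

A nonscalar element of $H$ is conjugate to a nontrivial multiple of itself, so it has trace zero. Representatives of $\Lambda$ are therefore linearly independent. They span the matrix algebra, so $|\Lambda|=n^2$. As for any finite abelian group with a nondegenerate alternating pairing, we can write $\Lambda=V\oplus V^*$ with both summands isotropic. Every abelian group $V$ of order $n$ occurs: let translations and multiplications by characters act on $\C^V$.

\begin{prop}\label{prop:heis}
The representations \eqref{eq:ind} arising from Galois fields of degree $n$ with $K\cap M=\Q$ are exactly the irreducible $n$-dimensional Artin representations with abelian projective image.
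\end{prop}

\begin{proof}
For such fields $A=\rho(G_K)$, $B=\rho(G_M)$ and $AB=\rho(G_\Q)$. So Lemma \ref{lem:trans} applies. Also $[A,B]\subseteq A\cap B$ consists of scalars, so the projective image is abelian.

Conversely, write the projective image of $\rho$ as $V\oplus V^*$, and let $K$ and $M$ be the fixed fields of the two summands. They are Galois of degree $n$, and $K\cap M=\Q$. The group $\rho(G_K)$ is abelian, so $\rho|_{G_K}$ contains a character $\chi$. Frobenius reciprocity and a comparison of dimensions give $\rho\simeq\Ind_K^\Q\chi$. The same holds for $M$.
\end{proof}

In the first half of this proof $G_\Q$ acts trivially on $V=B/(A\cap B)$. So the torsor structures give $\Gal(K/\Q)\simeq V$ and $\Gal(M/\Q)\simeq V^*$. Together with Proposition \ref{prop:dual}, this proves Theorem \ref{thm:class}(iv).

\section{Conductors of representations with abelian projective image}

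\subsection{The lifts of a projective representation}
Fix a Heisenberg group $H\subset\GL_n(\C)$ with quotient $\Lambda$. For an Artin representation $\rho:G_\Q\to H$ of conductor $q(\rho)$, put $Q(\rho)=q(\rho)^{2/n}$.

A continuous homomorphism $\pi_p:G_{\Q_p}\to\Lambda$ has a lift $\rho_p$ to $H$, by Tate's theorem. Writing $a(\cdot)$ for the conductor exponent, define
$$f_p(\pi_p,s)=\sum_{\nu}p^{-2s\,a(\rho_p\otimes\nu)/n}.$$
Here $\nu$ runs over the finite order characters of $G_{\Q_p}$ modulo unramified ones, that is, over the characters of $\Z_p^\times$. The sum does not depend on the lift. It converges for $s>1/2$, because $a(\rho_p\otimes\nu)=n\,a(\nu)$ when $a(\nu)$ is large. For unramified $\pi_p$ it equals
$$f_p^0(s)=\frac{(1-p^{-2s})^2}{1-p^{1-2s}} .$$

A global homomorphism $\pi:G_\Q\to\Lambda$ also has a lift, and Dirichlet characters act simply transitively on its lifts. The group of Dirichlet characters is the direct sum of the character groups of the $\Z_p^\times$. Therefore, for $s>1$,
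\begin{equation}\label{eq:lifts}
\sum_{\rho\text{ lifting }\pi}Q(\rho)^{-s}=\frac{\zeta(2s-1)}{\zeta(2s)^2}\prod_pg_p(\pi_p,s),\qquad g_p=f_p/f_p^0 .
\end{equation}

\subsection{The tame factors}

\begin{prop}\label{prop:tame}
Let $p\nmid2n$, and suppose that the image $C$ of inertia under $\pi_p$ has order $e>1$. Let $\sigma$ be a Frobenius element, and put
$$j(\pi_p)=\sum_{u\in C}\langle\pi_p(\sigma),u\rangle\in\{0,e\}.$$
Then
\begin{equation}\label{eq:gp}
g_p(\pi_p,s)=\frac{p-1}{p^{2s}-1}+j(\pi_p)\,\frac{(p^{-2s(1-1/e)}-p^{-2s})(1-p^{1-2s})}{(1-p^{-2s})^2}.
\end{equation}
\end{prop}

\begin{proof}
The map $\pi_p$ factors through the tame quotient, which is generated by $\sigma$ and $\tau$ with $\sigma\tau\sigma^{-1}=\tau^p$. Since $\Lambda$ is abelian, $e$ divides $p-1$. Choose $\tilde\sigma,\tilde\tau\in H$ above the images of $\sigma,\tau$. Rescale them so that $\tilde\sigma$ has finite order and the scalar $\tilde\tau^{p-1}$ equals $z=\langle\pi_p(\sigma),\pi_p(\tau)\rangle$. Then $\tilde\sigma\tilde\tau\tilde\sigma^{-1}=\tilde\tau^p$, and we obtain a tame lift $\rho_p$.

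The power $\tilde\tau^e$ is scalar, and $\tilde\tau^k$ has trace zero for $e\nmid k$. Hence the eigenvalues of $\tilde\tau$ form a coset $\lambda\mu_e$, each with multiplicity $n/e$, and $\lambda^{p-1}=z$.

The $p-1$ tame twists multiply $\tilde\tau$ by the elements of $\mu_{p-1}$. The eigenvalue $1$ appears for $e$ of them if $z=1$, and for none otherwise. So $j(\pi_p)$ tame twists have conductor exponent $n-n/e$, and the others have exponent $n$. A twist with $a(\nu)\geq2$ has exponent $n\,a(\nu)$. Thus
$$f_p=f_p^0-1+p^{-2s}+j(\pi_p)\big(p^{-2s(1-1/e)}-p^{-2s}\big),$$
which is \eqref{eq:gp}.
\end{proof}

Call a system of weights $w_p(\pi_p,s)\ge0$, continuous for $1\le s\le4/3$, {\em admissible} if it has the following two properties. First, $w_p=1$ when $\pi_p$ is unramified. Second, for ramified $\pi_p$ with $p\nmid2n$ we have $w_p=\alpha_p(s)+j(\pi_p)\beta_{p,e}(s)$, where
$$\alpha_p=p^{1-2s}+O(p^{-4/3}),\qquad\beta_{p,2}=p^{-s}+O(p^{-4/3}),$$
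and $\beta_{p,e}=O(p^{-4/3})$ for $e\ge3$, uniformly in $s$.

The system $g_p$ is admissible. Each $g_p$ is a power series in $p^{-2s/n}$, possibly with negative coefficients, so we also need a majorant $g_p^+$. For ramified $\pi_p$ with $p\nmid2n$, change both minus signs between terms in the last numerator of \eqref{eq:gp} to plus signs. In all other cases replace each coefficient of $g_p$ by its absolute value. Then $g_p^+$ is admissible, and its coefficients dominate those of $g_p$ in absolute value.

\section{Counting arithmetically equivalent pairs}

Throughout this section implied constants may depend on $n$ and on the weights.

\subsection{Quadratic characters on average}
Let $\mathcal D$ be the set of squarefree $d>0$ having a prime factor which does not divide $2n$. For $d\in\mathcal D$ and a character $\theta$ modulo $4n$, the function $m\mapsto\theta(m)(\frac dm)$ is a nonprincipal character modulo $4nd$. Let $\cL(d)$ be the supremum of $1$ and of the numbers $|L(\sigma,\theta(\frac d\cdot))|$, over all such $\theta$ and $1<\sigma\le2$. The next lemma is a weak form of known moment bounds; compare \cite{GS}.

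\begin{lem}\label{lem:mom}
For every $k\ge1$ and $1<s\le4/3$,
$$\sum_{d\in\mathcal D}\cL(d)^kd^{-s}\ll_k(s-1)^{-2}.$$
\end{lem}

\begin{proof}
Fix $\theta$ and put $S_d(y)=\sum_{m\le y}\theta(m)(\frac dm)$. The L-value is at most $2\int_1^\infty|S_d(y)|y^{-2}dy$ in absolute value. Let $d\le D$ with $D$ large, and put $Y=(\log D)^{2k}$. The range $y\le Y$ contributes $O_k(\log\log D)$ to the integral. The range $y>D^{3/4}$ contributes $O(1)$, by the P\'olya--Vinogradov inequality. Let $I_d\le\log D$ be the integral over the remaining range.

Expand $|S_d(y)|^2$ as a sum over $m,m'$, and sum over all positive integers $d\le D$. There are $O(y\log2y)$ pairs with $mm'$ a square. For the other pairs apply P\'olya--Vinogradov to the sum over $d$. This gives
$$\sum_{d\le D}|S_d(y)|^2\ll(Dy+y^3)\log2y .$$
By Cauchy's inequality, $\sum_{d\le D}I_d\ll(DY^{-1/2}+D^{7/8})(\log D)^{1/2}$. Hence $\sum_{d\le D}I_d^k\ll_kD$. So the sum of $\cL(d)^k$ over $d\in\mathcal D$, $d\le D$, is $O_k(D\log D)$, and partial summation finishes the proof.
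\end{proof}

\subsection{The sum over projective representations}
For a finite abelian group $U$, let
$$\kappa(U)=\sum_{u\in U}\frac1{\varphi(\ord u)}$$
be the number of its cyclic subgroups. Put $\Psi_r=\Hom(\Z_r^\times,U)$ for each prime $r$. If $r\nmid|U|$, then
\begin{equation}\label{eq:Psi}
|\Psi_r|=\#\{u\in U:\ r\equiv1\bmod\ord u\}=\sum_{u\in U}\ \sum_{\theta\bmod\ord u}\frac{\theta(r)}{\varphi(\ord u)} .
\end{equation}
So $|\Psi_r|$ has mean value $\kappa(U)$ over the primes.

\begin{prop}\label{prop:main}
Let $U\subseteq\Lambda$ be a subgroup whose Sylow $2$-subgroup $U_2$ is elementary of order $4^v$. Put $\gamma=\kappa(U)+4^v-2$. For admissible weights and $1<s\le4/3$,
$$\Sigma(s):=\sum_{\pi:G_\Q\to U}\ \prod_pw_p(\pi_p,s)\ll(s-1)^{-\gamma}.$$
If $U$ has squarefree exponent, then $(s-1)^\gamma\Sigma(s)$ has a positive limit as $s\to1^+$.
\end{prop}

\begin{proof}
Write $U=U_2\oplus U'$ and $\kappa'=\kappa(U')$, so that $\gamma=4^v(\kappa'+1)-2$. Note that $U_2$ is the Sylow $2$-subgroup of $\Lambda$, so the pairing is nondegenerate on it.

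{\em Step 1: the dual sum.} By class field theory, the maps $\pi$ correspond to the families $\psi_p\in\Psi_p$ with almost all $\psi_p=0$. As a map on $\Q_p^\times$, the component $\pi_p$ is $\psi_p$ on units and sends $p$ to $-y_p$, where $y_p=\sum_{r\ne p}\psi_r(p)$. Expand
$$w_p=\sum_{\xi\in U^*}\hat w_p(\psi_p,\xi)\,\xi(y_p).$$
Let $x=(\xi_p)$ run over the families of characters of $U$ with almost all $\xi_p=1$. For $\psi\in\Psi_r$ put $x(\psi)=\prod_{p\ne r}\xi_p(\psi(p))$. This is a character of $\Psi_r$, and
\begin{equation}\label{eq:dual}
\Sigma(s)=\sum_x\prod_rF_r(x),\qquad F_r(x)=\sum_{\psi\in\Psi_r}\hat w_r(\psi,\xi_r)\,x(\psi).
\end{equation}
Here $\hat w_r(0,\xi)=\mathbf 1_{\xi=1}$. For $r\nmid2n$ and $\psi$ with image $C$ of order $e>1$,
$$\hat w_r(\psi,\xi)=\alpha_r\mathbf 1_{\xi=1}+\beta_{r,e}\,\#\{u\in C:\ \langle\cdot,u\rangle|_U=\xi\}.$$
These coefficients are $O(r^{-s})$, so the rearrangement in \eqref{eq:dual} is justified by absolute convergence.

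{\em Step 2: a bound for each term.} For $u\in U_2$ let $d_u$ be the product of the primes $p$ with $\xi_p(u)=-1$. For $r\nmid 2n$ put $t_r=\sum_{u\in U_2}(\frac{d_u}r)$.

Suppose that $r\nmid2n$ and $\xi_r=1$. The elements of order at most two in $\Psi_r$ are the maps sending the nonsquares to some $u\in U_2$, and $x$ takes the value $(\frac{d_u}r)$ on such a map. Hence
\begin{equation}\label{eq:Fr}
F_r(x)=1+r^{1-2s}\Big(\sum_{\psi\in\Psi_r}x(\psi)-1\Big)+r^{-s}(t_r-1)+O(r^{-4/3}).
\end{equation}
By orthogonality of characters,
\begin{equation}\label{eq:orth}
t_r\ge0,\qquad0\le\sum_{\psi\in\Psi_r}x(\psi)\le t_r\,|\Hom(\Z_r^\times,U')| .
\end{equation}
If $r\nmid2n$ and $\xi_r\neq1$, then $|F_r(x)|\le\mathbf 1_{\xi_r^2=1}\,r^{-s}+O(r^{-4/3})$. Indeed, a character of order two equals $\langle\cdot,u\rangle$ for exactly one $u\in U_2$. The factors with $r\mid2n$ are bounded.

Let $W=W(x)$ be the subgroup of those $u\in U_2$ with $\xi_p(u)=1$ for all $p\nmid2n$. Then $d_u\in\mathcal D$ for $u\notin W$. We claim that
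\begin{equation}\label{eq:bound}
\Big|\prod_rF_r(x)\Big|\ll(s-1)^{2-|W|(\kappa'+1)}\,\Omega(x)\prod_{u\in U_2\setminus W}\cL(d_u)^{C_0},
\end{equation}
where $C_0$ is a constant and
$$\Omega(x)=\prod_{p\nmid2n,\ \xi_p\ne1}\big(\mathbf 1_{\xi_p^2=1}\,p^{-s}+C_0p^{-4/3}\big).$$

To see this, note that \eqref{eq:Fr} and \eqref{eq:orth} bound the product over the $r\nmid2n$ with $\xi_r=1$ by a constant times
$$\exp\sum_r\Big(r^{1-2s}\big(t_r|\Hom(\Z_r^\times,U')|-1\big)+r^{-s}(t_r-1)\Big).$$
Extending this sum to all $r\nmid2n$ costs a factor $1+O(1/r)$ at each added prime, which is absorbed in $\Omega(x)$. Now expand $t_r$, and use \eqref{eq:Psi} for $U'$.

For $u\in W$ replace $(\frac{d_u}r)$ by $1$. Such a $u$ contributes at most $(\kappa'+1)\log\frac1{s-1}+O(1)$ to the exponent. Each $u\notin W$ contributes at most $C_0\log\cL(d_u)+O(1)$, because the coefficients in \eqref{eq:Psi} are nonnegative. The two terms $-1$ contribute $-2\log\frac1{s-1}+O(1)$. This proves \eqref{eq:bound}.

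{\em Step 3: the terms with $W\ne U_2$.} Fix $W$ of index $m\ge2$, and sum over the $x$ with $W(x)=W$. There are $m-1$ characters of order two which are trivial on $W$. Therefore
$$\sum_x\Omega(x)\ll(s-1)^{-(m-1)}.$$

Write $P(x)$ for the last product in \eqref{eq:bound}. For $k\ge1$ we have $P(x)^k\le\sum_{u\notin W}\cL(d_u)^{4^vC_0k}$. The sum of $\Omega(x)$ over the $x$ with a given value $d_u=d$ is
$$\ll(s-1)^{-C_1}C_1^{\omega(d)}d^{-s},$$
where $C_1$ is a constant and $\omega(d)$ counts the prime factors of $d$. Cauchy's inequality and Lemma \ref{lem:mom} give
$$\sum_x\Omega(x)P(x)^k\ll_k(s-1)^{-C_2},$$
with $C_2\geq1$ {\em independent of $k$}. H\"older's inequality with $k=2C_2$ now yields
$$\sum_x\Omega(x)P(x)\ll(s-1)^{-(m-1)-1/2}.$$
On the other hand,
$$\gamma-\big(|W|(\kappa'+1)-2\big)=(m-1)|W|(\kappa'+1)\ge2(m-1).$$
So these terms contribute $O((s-1)^{-\gamma+1/2})$ to \eqref{eq:dual}.

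{\em Step 4: the terms with $W=U_2$.} Here $\xi_p$ has odd order for all $p\nmid2n$. So $\Omega(x)$ is independent of $s$ and summable over $x$. By \eqref{eq:bound}, this proves the upper bound. It also allows us to take the limit of $(s-1)^\gamma\Sigma(s)$ term by term.

Assume now that $U$ has squarefree exponent, and fix $x\ne1$. Choose $u\in U$ of prime order $\ell$ with some $\xi_p(u)\ne1$. Write $\xi_p(u)=\zeta_\ell^{a_p}$ with $0\le a_p<\ell$, and put $h=\prod_pp^{a_p}$. Then $h$ is not an $\ell$-th power in $\Q$. Nor is it one in $\Q(\zeta_\ell)$, whose degree is prime to $\ell$.

By Chebotarev's theorem there is a set $\mathcal R$ of primes $r\equiv1\bmod\ell$, of positive density, modulo which $h$ is not an $\ell$-th power. For $r\in\mathcal R$, the character $x$ is nontrivial on a surjection $\Z_r^\times\to\langle u\rangle$. The sum over $\psi$ in \eqref{eq:Fr} is then zero, whereas Step 2 bounded it by $|\Psi_r|\ge1$. So \eqref{eq:bound} improves by the factor $\exp(-\sum_{r\in\mathcal R}r^{1-2s})$, which tends to zero.

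Only $x=1$ remains. By \eqref{eq:Fr}, \eqref{eq:Psi} and the nonvanishing of Dirichlet L-functions at $1$, the quantity $(s-1)^\gamma\prod_rF_r(1)$ has a limit. The limit is positive, since the weights are nonnegative and so every $F_r(1)\ge1$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:count}}
By Proposition \ref{prop:heis} we must count the isomorphism classes of $\rho$ for which $\C^\times\rho(G_\Q)$ is a Heisenberg group $H$. There are finitely many conjugacy classes of such $H$ in $\GL_n(\C)$, since a finite group has finitely many irreducible projective representations up to equivalence.

The normalizer of $H$ modulo scalars is finite. Indeed, an element acting trivially on $\Lambda$ acts on $H$ through a character of $\Lambda$, and is scalar if that character is trivial. This finite group acts freely on the homomorphisms $G_\Q\to H$ which map onto $\Lambda$, and its orbits are the isomorphism classes. It is therefore enough to count homomorphisms.

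Let $\Lambda_n$ be the abelian group of order $n^2$ with squarefree exponent. It occurs as $\Lambda$ for some $H$, and
$$b:=b(n)=\kappa(\Lambda_n)+4^v-1.$$
Comparing Sylow subgroups shows that $\kappa(U)<\kappa(\Lambda_n)$ for every other abelian group $U$ of order dividing $n^2$.

For $U\subseteq\Lambda$, let $N_U(Y)$ count the $\rho:G_\Q\to H$ with projective image contained in $U$ and $Q(\rho)\le Y$. We shall show that
\begin{equation}\label{eq:goal}
\begin{aligned}
N_U(Y)&\sim cY(\log Y)^{b-1}\text{ with }c>0&&\text{if }U\simeq\Lambda_n,\\
N_U(Y)&\ll Y(\log Y)^{b-2}&&\text{otherwise.}
\end{aligned}
\end{equation}
The second bound disposes of the other groups $\Lambda$, and also of the homomorphisms which do not map onto $\Lambda$. Taking $Y=X^{2/n}$ then proves the theorem.

Let $\sum a(m)m^{-s}$ and $\sum a^+(m)m^{-s}$ be the series $\Sigma(s)$ formed with $g_p$ and with $g_p^+$. Here $m$ runs over the $(2/n)$-th powers of positive integers, and $|a(m)|\le a^+(m)$. The factor $\zeta(2s-1)/\zeta(2s)^2$ counts primitive Dirichlet characters by the square of the conductor. Its summatory function is
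$$R(y)=\frac y{2\zeta(2)^2}+O(y^{3/4}).$$
By \eqref{eq:lifts},
\begin{equation}\label{eq:conv}
N_U(Y)=\sum_{m\le Y}a(m)R(Y/m).
\end{equation}
Put $S(Y)=\sum_{m\le Y}a^+(m)/m$, so that $N_U(Y)\ll YS(Y)$.

Suppose first that $U\not\simeq\Lambda_n$. We claim that $\sum a^+(m)m^{-s}\ll(s-1)^{-(b-2)}$. If $U_2$ is elementary of order $4^v$, this follows from Proposition \ref{prop:main}. Otherwise $2|U[2]|\le4^v$. Bounding $j(\pi_p)$ by $e$ majorizes the series by an Euler product. By \eqref{eq:Psi}, that product is $O((s-1)^{-\delta})$ with
$$\delta=\kappa(U)-1+2(|U[2]|-1)\le b-2 .$$
This proves the claim. Taking $s=1+1/\log Y$ gives $S(Y)\ll(\log Y)^{b-2}$, as required.

Now let $U\simeq\Lambda_n$, so that $\gamma=b-1$. We use Karamata's Tauberian theorem: if $c(m)\ge0$ and $\sum c(m)m^{-s}\sim C(s-1)^{-\gamma}$, then $\sum_{m\le Y}c(m)/m\sim C(\log Y)^\gamma/\gamma!$. By Proposition \ref{prop:main} it applies to $a^+$ and to $a^++a$. Subtracting, we find
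$$\sum_{m\le Y}\frac{a(m)}m\sim c'(\log Y)^\gamma,\qquad S(Y)\sim c''(\log Y)^\gamma,$$
with $c',c''>0$. The main term of $R$ in \eqref{eq:conv} thus gives the main term in \eqref{eq:goal}. For any fixed $0<\varepsilon<1$, the error is at most a constant times
$$Y\sum_{m\le Y}\frac{a^+(m)}m\Big(\frac mY\Big)^{1/4}\le Y\big(\varepsilon^{1/4}S(Y)+S(Y)-S(\varepsilon Y)\big).$$
Since $S(\varepsilon Y)\sim S(Y)$ and $\varepsilon$ is arbitrary, the error is $o(Y(\log Y)^\gamma)$. This completes the proof. \qed

\section{Examples of linked fields}

\subsection{Radical and quartic fields}
Let $p$ be prime and let $K=\Q(\sqrt[p]{a})$ have degree $p$. Then $\omega_K$ is the cyclotomic character modulo $p$. Affine fields of prime degree with the same zeta function are isomorphic. So by Theorem \ref{thm:class}(ii), two nonisomorphic radical fields of degree $p$ are linked when $p\le3$, and never when $p\ge5$.

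A primitive quartic field is a torsor under $\F_2^2$. This module is self-dual and is determined by the cubic resolvent. Hence two primitive quartic fields are linked exactly when they have the same cubic resolvent field.

\subsection{The groups $A_6$ and $M_{12}$}
Take subgroups $A_5$ from the two classes in $A_6$. Their product is $A_6$, and their intersection has order $10$. In the perfect triple cover $3.A_6$ their preimages are $\mu_3\times A_5$. On each preimage take the projection to $\mu_3$ as character.

The two characters agree on the intersection of the preimages, since their ratio is a $\mu_3$-valued character of a group of order $10$. By Mackey's formula there is a nonzero map between the induced representations.

Both are irreducible. Indeed, a constituent has degree divisible by $3$, as one sees by taking determinants on the center. It also has an $A_5$-fixed vector, by Frobenius reciprocity. In degree $3$ this would force $A_5$, and hence its normal closure $3.A_6$, to act trivially. So Theorem \ref{thm:criterion}(c) holds, and every sextic field with group $A_6$ is linked to its twin.

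The automorphism group of a Hadamard matrix of order $12$ is a double cover of $M_{12}$. It acts on the rows and columns through the two inequivalent actions of degree $12$ \cite{Hall}. This matrix verifies Theorem \ref{thm:criterion}(b) for the two classes of subfields of degree $12$ in any $M_{12}$-extension of $\Q$.

In both examples the two fields are linearly disjoint, so their zeta functions differ.

\subsection{Weight one forms and Maass forms}
Let $n=2$, so that $\Lambda=(\Z/2\Z)^2$. The cusp form attached to $\rho$ is holomorphic of weight one if the image $\pi(c)\in\Lambda$ of complex conjugation is nonzero. Otherwise it is a Maass form of eigenvalue $1/4$; see \cite[\S1.3]{LR}.

In the notation of \S5.2 we have $\pi(c)=\sum_r\psi_r(-1)$. Insert the factor $\xi(\pi(c))$ into $\Sigma(s)$, where $\xi$ is a nontrivial character of $\Lambda$. This replaces each $d_u$ by $\xi(u)d_u$. Steps 1--3 are unchanged, since $\cL(d)$ allows for the character $(\frac{-1}\cdot)$.

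In Step 4 every term, including $x=1$, now has some $\xi(u)d_u<0$. This number is a quadratic nonresidue for half of the primes, so the term is $o((s-1)^{-6})$. The coefficients of the twisted series are real and dominated by $a^+(m)$. The argument of \S5.3 therefore shows that the twisted count is $o(X(\log X)^6)$.

Thus $\pi(c)$ is equidistributed in $\Lambda$. Among the newforms of level at most $X$ induced from two different quadratic fields, asymptotically $\frac34c_2X(\log X)^6$ are holomorphic and $\frac14c_2X(\log X)^6$ are Maass forms.

\end{document}
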